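\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{TheoremA}{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}

\title[Einstein relation for 1D Mott hopping: a short proof]{A short proof of linear response and the Einstein relation for one--dimensional Mott variable--range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faggionato, Gantert and Salvi established linear response and the Einstein relation for the one--dimensional Mott random walk. Their proof rests on an $L^p$ bound, uniform in the bias, for the density of the steady state. We give a short proof of this bound and of its consequences, without truncation or regeneration times. Counting visits bounds the density by the velocity times a Green function, and an entropy inequality shows that the velocity is at most proportional to the bias. The response formulas then follow from a single identity. The exponential moment of order $p>2$ required of the gaps is lowered to $p=2$.

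\bigskip
\noindent\emph{AMS subject classification (2010 MSC)}: 60K37, 60J25, 82D30.

\smallskip
\noindent\emph{Keywords}: Mott variable--range hopping, steady state, entropy production, linear response, Einstein relation.
\end{abstract}

\maketitle

\section{Introduction}

In a strongly disordered solid, electrons are localized near impurities and move by tunneling between them. At low carrier density this motion is modelled by the Mott random walk. It jumps between the points of a marked point process, at a rate that decays exponentially with the distance and depends on the energy marks. An external field of intensity $\la$ multiplies the rate of a jump of displacement $z$ by $\e^{\la z}$. The Einstein relation states that the derivative at $\la=0$ of the resulting velocity is the diffusion coefficient of the unbiased walk.

In dimension one, the invariance principle without bias is due to Caputo and Faggionato \cite{CF}. Faggionato, Gantert and Salvi constructed in \cite{FGS1} the steady state $\bbQ_\la$ of the environment seen from the biased walker. In \cite{FGS2} they proved that $d\bbQ_\la/d\bbQ_0$ is bounded in $L^p$, and deduced continuity in $\la$, linear response and the Einstein relation. For nearest--neighbor walks on $\bbZ$ the Einstein relation can be obtained from explicit series \cite{LD,FS}, but those formulas are lost when long jumps are allowed. For reversible models in higher dimension we refer to \cite{GMP,GGN,MP} and to the recent quantitative result \cite{BX}.

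The main work in \cite{FGS2} is the $L^p$ bound. There the jumps are truncated, and the truncated steady state is written through the regeneration structure of Comets and Popov \cite{CP}. Its normalizing constant is estimated by an analysis of excursions and hitting probabilities, and the truncation is then removed with the help of further estimates from \cite{FGS1}.

Here we reprove the four theorems of \cite{FGS2} by working directly with $\bbQ_\la$. Let $\bbP$ be the law of the environment, $v_Y(\la)$ the velocity, and $G$ the expected number of visits to the origin. The $L^p$ bound is the product of two inequalities:
\[
\frac{d\bbQ_\la}{d\bbP}\le C\,v_Y(\la)\,G\,,\qquad\qquad v_Y(\la)\le C\la\,.
\]
The first holds because in $n$ steps the walk explores only $O(nv_Y(\la))$ sites. The second holds because the entropy production, which equals $2\la v_Y(\la)$, controls $v_Y(\la)^2$. Since $G$ is of order at most $1/\la$, the powers of $\la$ cancel. A further simplification comes from dividing the density by the total jump rate. The bias then enters the stationarity equation only through the factor $\e^{\la z}$, and the normalized jump probabilities never have to be differentiated.

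Several ingredients come from earlier work. We take from \cite{FGS2} the plan of proving an $L^p$ bound, extracting weak limits and testing stationarity against the resolvent. The series that dominates $G$ also appears in \cite{FGS1,FGS2}. Estimating averaged laws of the environment by numbers of visits is a familiar device for ballistic walks, see Rassoul-Agha \cite{RA}. Our entropy inequality is a version of the short--time thermodynamic uncertainty relation \cite{SST,OIDS}, and is akin to the entropy--drift inequalities for walks on groups (see \cite{GMM}). The martingale approximation is that of Kipnis and Varadhan \cite{KV}. Our contribution is to combine the two inequalities above, and to shorten the passage to the response formulas. No estimate from \cite{FGS1,FGS2} is used.

\bigskip
\noindent{\bf Outline of the paper}: Section~\ref{sec:model} contains the model and the four theorems. Theorem~\ref{th:Lp} is reduced in Section~\ref{sec:Lp} to a pointwise bound, which is established in Section~\ref{sec:key}. Sections~\ref{sec:cont}, \ref{sec:resp} and \ref{sec:einstein} treat Theorems~\ref{th:cont}, \ref{th:resp} and \ref{th:einstein}. For completeness, Appendix~\ref{app} also reproves the existence of the steady state and of the velocities.

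\section{Models and main results}\label{sec:model}

An environment is a sequence $\om=(Z_k,E_k)_{k\in\bbZ}$ in $\Omega=((0,\infty)\times\bbR)^{\bbZ}$. Its shifts are $\tau_\ell\om=(Z_{k+\ell},E_{k+\ell})_{k\in\bbZ}$, and its points are given by $x_0=0$, $x_{k+1}=x_k+Z_k$. The law $\bbP$ of $\om$, with expectation $\bbE$, satisfies the hypotheses of \cite{FGS2}:
\begin{itemize}
\item[(A1)] $\bbP$ is shift--invariant and ergodic;
\item[(A2)] $\bbE[Z_0]<\infty$;
\item[(A3)] $\tau_\ell\om\ne\om$ a.s., for each $\ell\neq0$;
\item[(A4)] $Z_0\ge d$ a.s., for some constant $d>0$.
\end{itemize}
Throughout the paper we also assume that
\begin{equation}\label{moment}
\bbE[\e^{pZ_0}]<\infty\quad\text{for some }p>1\,,
\end{equation}
and we write $q=p/(p-1)$.

Fix a bounded, continuous, symmetric function $u$. For $\la\in[0,1)$ and $i\ne k$ set
\[
r^\la_{i,k}=\exp\{-|x_k-x_i|+\la(x_k-x_i)+u(E_i,E_k)\}\,,
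\]
and put
\[
r^\la_{i,i}=0\,,\qquad p^\la_{i,k}=\frac{r^\la_{i,k}}{\sum_j r^\la_{i,j}}\,,\qquad
\pi^\la=\sum_k r^\la_{0,k}\,,\qquad \varphi_\la=\sum_k p^\la_{0,k}x_k\,.
\]
The continuous--time walk $(\bbY^\la_t)$ starts at $0$ and jumps from $x_i$ to $x_k$ at rate $r^\la_{i,k}$. Its jump chain $(Y^\la_n)$ has transition probabilities $p^\la_{i,k}$. We define the index $X_n$ by $Y^\la_n=x_{X_n}$. The environment seen from the walker, $\om_n=\tau_{X_n}\om$, is a Markov chain with generator $\bbL_\la g=\sum_kp^\la_{0,k}(g\circ\tau_k-g)$. The symbols $r_{i,k}$, $p_{i,k}$, $\pi$, $\varphi$ refer to $\la=0$.

The following facts define the objects under study (see \cite{FGS1}, or Appendix~\ref{app}). The chain $(\om_n)$ has exactly one invariant probability $\bbQ_\la\ll\bbP$. This measure is ergodic and equivalent to $\bbP$, and $\bbQ_0=\pi\,\bbP/\bbE[\pi]$ is reversible. Moreover $Y^\la_n/n$ and $\bbY^\la_t/t$ converge a.s.\ to the finite constants
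\begin{equation}\label{vel}
v_Y(\la)=\bbQ_\la[\varphi_\la]\,,\qquad v_{\bbY}(\la)=\frac{v_Y(\la)}{\bbQ_\la[1/\pi^\la]}\,.
\end{equation}

A \emph{form} is a measurable function $w$ on $\Omega\times\bbZ$. Functions of $\om$ are regarded as forms that do not depend on $k$. Two other examples are $x(\om,k)=x_k$ and $\nabla g(\om,k)=g(\tau_k\om)-g(\om)$. One step of the stationary walk has law
\[
M_\la[w]=\bbQ_\la\Big[\sum_kp^\la_{0,k}\,w(\cdot,k)\Big]\,,\qquad M:=M_0\,.
\]
The \emph{potential forms} are the elements of the closure of $\{\nabla g:g\in L^2(\bbQ_0)\}$ in $L^2(M)$. The diffusion coefficients of the two unbiased walks are (see \cite{CF})
\begin{equation}\label{diff}
D_Y=\inf_{g\in L^\infty(\bbQ_0)}M\big[(x+\nabla g)^2\big]\,,\qquad D_{\bbY}=\bbE[\pi]\,D_Y\,.
\end{equation}

\begin{TheoremA}\label{th:Lp}
For every $\la_*\in(0,1)$,
\[
\sup_{\la\in[0,\la_*]}\Big\|\frac{d\bbQ_\la}{d\bbQ_0}\Big\|_{L^p(\bbQ_0)}<\infty\,.
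\]
\end{TheoremA}

\begin{TheoremA}\label{th:cont}
Every $f\in L^q(\bbQ_0)$ is $\bbQ_\la$--integrable for all $\la\in[0,1)$, and $\la\mapsto\bbQ_\la[f]$ is continuous on $[0,1)$.
\end{TheoremA}

The next statement needs more notation. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\bbQ_0)$. A function $f\in L^2(\bbQ_0)$ lies in $H_{-1}$ if $\langle f,g\rangle^2\le C\langle g,-\bbL_0g\rangle$ for all $g\in L^2(\bbQ_0)$. Equivalently, its spectral measure $\mathfrak e_f$ for $-\bbL_0$ satisfies $\int t^{-1}\mathfrak e_f(dt)<\infty$. For such $f$ let
\[
g^f_\eps=(\eps-\bbL_0)^{-1}f\,,\qquad h^f=\lim_{\eps\downarrow0}\nabla g^f_\eps\quad\text{in }L^2(M)\,.
\]
Let $(N^f,N^\varphi)$ be the Gaussian limit in law of $n^{-1/2}\sum_{j<n}(f(\om_j),\varphi(\om_j))$ for the unbiased chain started from $\bbQ_0$. The existence of both limits is checked in Section~\ref{sec:resp}.

\begin{TheoremA}\label{th:resp}
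Assume $\bbE[\e^{2Z_0}]<\infty$ and let $f\in H_{-1}\cap L^2(\bbQ_0)$. Then $\bbQ_\la[f]$ is differentiable at $\la=0$, with
\[
\partial_{\la=0}\bbQ_\la[f]=M\big[(x-\varphi)h^f\big]=-\mathrm{Cov}(N^f,N^\varphi)\,.
\]
\end{TheoremA}

\begin{TheoremA}\label{th:einstein}
\begin{itemize}
\item[(i)] The velocities $v_Y$ and $v_{\bbY}$ are continuous on $[0,1)$.
\item[(ii)] If $\bbE[\e^{2Z_0}]<\infty$, then $\partial_{\la=0}v_Y(\la)=D_Y$ and $\partial_{\la=0}v_{\bbY}(\la)=D_{\bbY}$.
\end{itemize}
\end{TheoremA}

In \cite{FGS2}, Theorems~\ref{th:Lp}, \ref{th:cont} and \ref{th:einstein}--(i) are stated for $p\ge2$, and Theorems~\ref{th:resp} and \ref{th:einstein}--(ii) for $p>2$.

\begin{Remark}
The results extend to $\la\in(-1,1)$, with two--sided derivatives. Reflecting the environment gives the bounds of Section~\ref{sec:Lp} for negative bias, and Sections~\ref{sec:cont}--\ref{sec:einstein} do not use the sign of $\la$.
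\end{Remark}

\section{Proof of Theorem \ref{th:Lp}}\label{sec:Lp}

Fix $\la_*\in(0,1)$. Constants $C$ may vary from line to line, but depend neither on $\la\in[0,\la_*]$ nor on $\om$. Pointwise statements are meant $\bbP$--a.s.

Since $|x_k-x_i|\ge d|k-i|$ and $u$ is bounded, we have
\begin{gather}
\sum_k r_{0,k}\,\e^{\theta|x_k|}(1+|x_k|)^m\le C(\theta,m)\qquad(\theta<1,\ m\ge0)\,,\label{sum}\\
r^\la_{0,\pm k}\le C\,\e^{-(1-\la_*)d(k-1)}\,r^\la_{0,\pm1}\qquad(k\ge1)\,.\label{tail}
\end{gather}
In particular $\pi^\la\le C$ and
\begin{equation}\label{pi}
\pi^\la\le C(r^\la_{0,-1}+r^\la_{0,1})\le C\e^{\la Z_0}\pi\,.
\end{equation}

Our main object is the positive function
\[
\rho_\la:=\frac{\bbE[\pi]}{\pi^\la}\,\frac{d\bbQ_\la}{d\bbP}\,.
\]
Note that $\rho_0=1$. Directly from the definitions,
\begin{equation}\label{master}
M_\la[w]=\frac1{\bbE[\pi]}\,\bbE\Big[\rho_\la\sum_kr^\la_{0,k}w(\cdot,k)\Big]=M\big[\rho_\la\e^{\la x}w\big]\,.
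\end{equation}
The invariance of $\bbQ_\la$ and the formulas \eqref{vel} read
\begin{equation}\label{stat}
M_\la[\nabla g]=0\quad\forall g\in L^1(\bbQ_\la)\,,\qquad v_Y(\la)=M_\la[x]\,,\qquad v_{\bbY}(\la)=\frac{\bbE[\pi]}{\bbE[\rho_\la]}\,v_Y(\la)\,.
\end{equation}
For $\la\in(0,\la_*]$ define $W_\la:=\la\sum_{j\ge0}\e^{Z_j-\la dj}$. By Minkowski's inequality,
\begin{equation}\label{W}
\|W_\la\|_{L^p(\bbP)}\le\frac{\la}{1-\e^{-\la d}}\,\|\e^{Z_0}\|_{L^p(\bbP)}\le C\,.
\end{equation}

\begin{Lemma}\label{key}
For $\la\in(0,\la_*]$ we have $\rho_\la\le C\e^{-\la Z_0}W_\la$. In particular, $(\rho_\la)_{\la\in[0,\la_*]}$ is bounded in $L^p(\bbP)$.
\end{Lemma}

The lemma is proved in the next section.

\begin{proof}[Proof of Theorem \ref{th:Lp}]
For $\la>0$, Lemma~\ref{key} and \eqref{pi} give $d\bbQ_\la/d\bbQ_0=\rho_\la\pi^\la/\pi\le CW_\la$. Since $\bbQ_0\le C\,\bbP$, the claim follows from \eqref{W}.
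\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec:key}

Fix $\la\in(0,\la_*]$ and write $v=v_Y(\la)$. Let $G(\om)$ be the expected number of visits of $(X_n)_{n\ge0}$ to $0$ in the environment $\om$. We begin with the classical bound of $G$ by the resistance of a path to infinity.

\begin{Lemma}\label{green}
$G\le C\la^{-1}\pi^\la\,\e^{-\la Z_0}W_\la$.
\end{Lemma}

\begin{proof}
The conductances $c_{i,j}=r_{i,j}\e^{\la(x_i+x_j)}$ are symmetric. They satisfy $p^\la_{i,j}=c_{i,j}/\sum_kc_{i,k}$ and $\sum_kc_{0,k}=\pi^\la$. Let $U(i)$ be the expected number of visits to $0$, starting from $i$, before the exit from $[-N,N]$. Then $U$ is finite, vanishes outside $[-N,N]$, and solves
\[
\sum_jc_{i,j}\big(U(i)-U(j)\big)=\pi^\la\one_{\{i=0\}}\,,\qquad|i|\le N\,.
\]
Multiply by $U(i)$ and sum over $i$. Keeping only the edges $\{j,j+1\}$ with $j\ge0$ and applying the Cauchy--Schwarz inequality, we get
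\[
\pi^\la U(0)=\sum_{i<j}c_{i,j}\big(U(i)-U(j)\big)^2\ge\frac{U(0)^2}{\sum_{j\ge0}1/c_{j,j+1}}\,.
\]
Letting $N\to\infty$ gives $G\le\pi^\la\sum_{j\ge0}1/c_{j,j+1}$. Finally, $x_j\ge dj$ and $x_{j+1}\ge Z_0$ for $j\ge0$, so $1/c_{j,j+1}\le C\e^{Z_j-\la dj-\la Z_0}$.
\end{proof}

\begin{Lemma}\label{count}
$\dfrac{d\bbQ_\la}{d\bbP}\le\dfrac{2|v|}{d}\,G$.
\end{Lemma}

\begin{proof}
Let $\mathbf P$ be the joint law of the environment, sampled from $\bbP$, and of the walk. Let $\mathbf E$ be its expectation. Take a bounded $f\ge0$ and $K>0$, and set $A_n=\{\max_{j<n}|X_j|\le Kn\}$. Given $\om$, the expected number of visits to $k$ is at most $G(\tau_k\om)$, by the strong Markov property at the first visit. Hence, by shift invariance,
\begin{equation}\label{visits}
\mathbf E\Big[\one_{A_n}\frac1n\sum_{j<n}f(\om_j)\Big]\le\frac1n\sum_{|k|\le Kn}\bbE\big[(fG)\circ\tau_k\big]\le\Big(2K+\frac1n\Big)\bbE[fG]\,.
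\end{equation}
If $K>|v|/d$, then $\one_{A_n}\to1$ a.s., because $|X_j|\le|Y^\la_j|/d$. By the ergodic theorem and bounded convergence, the left--hand side of \eqref{visits} then tends to $\bbQ_\la[f]$. Thus $\bbQ_\la[f]\le2K\,\bbE[fG]$, and we let $K\downarrow|v|/d$.
\end{proof}

The two lemmas show that $v\ne0$ and that
\begin{equation}\label{almost}
\rho_\la\le C\,\frac{|v|}{\la}\,\e^{-\la Z_0}W_\la\,.
\end{equation}
Lemma~\ref{key} therefore follows from the next bound.

\begin{Lemma}\label{speed}
$0<v\le C\la$.
\end{Lemma}

\begin{proof}
For a form $w$ let $w^*(\om,k)=w(\tau_k\om,-k)$ be its reversal. Since $r_{0,-k}(\tau_k\om)=r_{0,k}(\om)$ and $\bbP$ is shift--invariant, $M[w^*]=M[w]$. Also $x^*=-x$.

Let $a=\rho_\la\e^{\la x}$ be the density of $M_\la$ with respect to $M$. Then $M[a]=M[a^*]=1$ and
\[
\log(a/a^*)=2\la x-\nabla\log\rho_\la\,.
\]
By \eqref{almost} we have $\rho_\la\in L^p(\bbP)$. Hence $x\in L^4(M_\la)$ by \eqref{sum} and \eqref{master}, and $\bbQ_\la[|\log\rho_\la|]\le C\,\bbE[\rho_\la|\log\rho_\la|]<\infty$. So \eqref{stat} gives $M[a\log(a/a^*)]=2\la v$. Using $-\log t\ge1-t$ with $t=\sqrt{a^*/a}$, we obtain
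\[
2\la v\ge2-2M\big[\sqrt{aa^*}\,\big]=M\big[(\sqrt a-\sqrt{a^*})^2\big]\,.
\]
In particular $v\geq0$, and so $v>0$. The form $\sqrt{aa^*}\,x$ changes sign under reversal, so it has mean zero. By the Cauchy--Schwarz inequality,
\[
v^2=M\big[(\sqrt a-\sqrt{a^*})\sqrt a\,x\big]^2\le2\la v\,M_\la[x^2]\,.
\]
We conclude that
\[
\Big(\frac v\la\Big)^2\le4M_\la[x^2]^2\le4M_\la[x^4]\le C\,\bbE[\rho_\la]\le C\,\frac v\la\,.
\]
The third inequality uses \eqref{sum} and \eqref{master}, and the last one uses \eqref{W} and \eqref{almost}.
\end{proof}

\section{Proof of Theorem \ref{th:cont}}\label{sec:cont}

\begin{Lemma}\label{weak}
The map $\la\mapsto\rho_\la$ is weakly continuous from $[0,1)$ to $L^p(\bbP)$. If a form $w$ satisfies $|w|\le C(1+|x|)$, then $\la\mapsto M_\la[w]$ is continuous on $[0,1)$.
\end{Lemma}

\begin{proof}
Let $\la_n\to\la$ in $[0,\la_*]$. By Lemma~\ref{key}, every subsequence has a further subsequence along which $\rho_{\la_n}$ converges weakly in $L^p(\bbP)$ to some $\rho\ge0$. By \eqref{sum}, the functions $\sum_kr^{\la_n}_{0,k}w(\cdot,k)$ converge boundedly to $\sum_kr^{\la}_{0,k}w(\cdot,k)$, hence also in $L^q(\bbP)$. So, by \eqref{master},
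\[
M_{\la_n}[w]\to M[\rho\,\e^{\la x}w]
\]
along this subsequence. Taking $w=1$, and $w=\nabla g$ with $g$ bounded, shows that $\rho\,\pi^\la\bbP/\bbE[\pi]$ is an invariant probability for the chain with bias $\la$. By uniqueness it equals $\bbQ_\la$. Thus $\rho=\rho_\la$, which proves both claims.
\end{proof}

Taking $w=f$ proves Theorem~\ref{th:cont} for bounded $f$. For general $f\in L^q(\bbQ_0)$, Theorem~\ref{th:Lp} and H\"older's inequality give $\bbQ_\la[|f|]\le C\|f\|_{L^q(\bbQ_0)}$ for all $\la\in[0,\la_*]$. Since bounded functions are dense in $L^q(\bbQ_0)$, the map $\la\mapsto\bbQ_\la[f]$ is a uniform limit of continuous functions on $[0,\la_*]$.\qed

\section{Proof of Theorem \ref{th:resp}}\label{sec:resp}

In this section $p=2$. Call $w\in L^2(M)$ \emph{centered} if $\sum_kp_{0,k}w(\cdot,k)=0$. This means that $w$ is orthogonal in $L^2(M)$ to all functions of $\om$. The next lemma yields both the linear response and the Einstein relation.

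\begin{Lemma}\label{response}
Let $w\in L^2(M)$ be centered and let $h$ be a potential form. Then
\[
\lim_{\la\downarrow0}\frac{M_\la[w-h]}{\la}=M[xw]\,.
\]
\end{Lemma}

\begin{proof}
Let $\la\le1/4$. By \eqref{sum}, every $\rho\in L^2(\bbP)$ satisfies
\begin{equation}\label{mult}
\big\|\rho\,(1+x^2)\,\e^{|x|/4}\big\|_{L^2(M)}\le C\|\rho\|_{L^2(\bbP)}\,.
\end{equation}
Hence $\rho_\la\e^{\la x}\in L^2(M)$, so $M_\la$ is a continuous functional on $L^2(M)$. By \eqref{stat} it vanishes on gradients, and therefore $M_\la[h]=0$. Since $w$ is centered, $M[\rho_\la w]=0$. Thus
\[
\frac{M_\la[w-h]}{\la}=M\Big[\rho_\la\,\frac{\e^{\la x}-1}{\la}\,w\Big]=M[\rho_\la xw]+O(\la)\,.
\]
For the error term we used $|\e^{\la x}-1-\la x|\le\la^2x^2\e^{|x|/4}$, \eqref{mult} and Lemma~\ref{key}. By \eqref{mult} again, $\rho\mapsto M[\rho xw]$ is a continuous functional on $L^2(\bbP)$. By Lemma~\ref{weak}, $\rho_\la\to1$ weakly in $L^2(\bbP)$, which gives the limit.
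\end{proof}

It remains to decompose $f$ and $x$ into centered and potential parts. This concerns only the unbiased walk and follows \cite{KV}.

\subsection{The two decompositions}
If $w\in L^2(M)$ satisfies $w^*=-w$, the invariance of $M$ under reversal gives
\begin{equation}\label{parts}
M[w\nabla g]=-2M[wg]\,,\qquad g\in L^2(\bbQ_0)\,.
\end{equation}
With $w=\nabla g$ we get $M[(\nabla g)^2]=2\langle g,-\bbL_0g\rangle$. With $w=x$, which is in $L^2(M)$ by \eqref{sum}, we get $\langle\varphi,g\rangle=-\frac12M[x\nabla g]$. Hence $\varphi\in H_{-1}\cap L^2(\bbQ_0)$.

Let $f\in H_{-1}\cap L^2(\bbQ_0)$ and write $g_\eps=g^f_\eps$. By the spectral theorem,
\begin{gather*}
\eps\langle g_\eps,g_\eps\rangle=\int\frac{\eps}{(\eps+t)^2}\,\mathfrak e_f(dt)\,,\\
M\big[(\nabla g_\eps-\nabla g_\delta)^2\big]=2\int t\Big(\frac1{\eps+t}-\frac1{\delta+t}\Big)^2\mathfrak e_f(dt)\,.
\end{gather*}
Both integrands are at most $1/t$, so both quantities vanish as $\eps,\delta\downarrow0$. In particular $h^f$ exists. The forms
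\[
w_\eps:=\nabla g_\eps-\bbL_0g_\eps=\nabla g_\eps+f-\eps g_\eps
\]
are centered. Hence so is their limit in $L^2(M)$,
\[
w^f:=f+h^f\,.
\]
The form $x-\varphi$ is centered too, and therefore so is
\[
\Phi:=x+h^\varphi=(x-\varphi)+w^\varphi\,.
\]
Since $\Phi^*=-\Phi$, \eqref{parts} shows that $\Phi$ is also orthogonal to all potential forms.

\subsection{The derivative}
Since $f\in H_{-1}$, we have $\bbQ_0[f]=0$. Moreover $\bbQ_\la[f]=M_\la[w^f-h^f]$. By Lemma~\ref{response}, and since $w^f$ and $x-\varphi$ are centered,
\begin{equation}\label{deriv}
\partial_{\la=0}\bbQ_\la[f]=M[xw^f]=M[(x-\varphi)w^f]=M[(x-\varphi)h^f]\,.
\end{equation}

\subsection{The covariance}
Start the unbiased chain from $\bbQ_0$. The steps $\xi_j=(\om_j,X_{j+1}-X_j)$ form a stationary ergodic sequence with marginal $M$, along which centered forms are martingale differences. Sum the identity
\[
f-w^f=(w_\eps-w^f)+\eps g_\eps-\nabla g_\eps
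\]
over $\xi_0,\dots,\xi_{n-1}$, with $\eps=1/n$. The last term telescopes, so
\[
\Big\|\sum_{j<n}\big(f(\om_j)-w^f(\xi_j)\big)\Big\|_{L^2}\le\sqrt n\,\|w_\eps-w^f\|_{L^2(M)}+3\|g_\eps\|_{L^2(\bbQ_0)}=o(\sqrt n)\,.
\]
The same holds for $\varphi$. By the central limit theorem for stationary ergodic square--integrable martingale differences, the limit $(N^f,N^\varphi)$ exists and $\mathrm{Cov}(N^f,N^\varphi)=M[w^fw^\varphi]$.

Now $\Phi$ is orthogonal to both $f$ and $h^f$, so $M[\Phi w^f]=0$. Since $x-\varphi=\Phi-w^\varphi$, the third member of \eqref{deriv} equals $-M[w^\varphi w^f]=-\mathrm{Cov}(N^f,N^\varphi)$.\qed

\section{Proof of Theorem \ref{th:einstein}}\label{sec:einstein}

\subsection{Continuity of the velocities}
By Lemma~\ref{weak}, $v_Y(\la)=M_\la[x]$ and $\bbE[\rho_\la]>0$ are continuous in $\la$. By \eqref{stat}, so is $v_{\bbY}(\la)$.

\subsection{Einstein relation}
Let $p=2$. We have $v_Y(0)=M[x]=0$ because $x^*=-x$. Lemma~\ref{response}, applied to $x=\Phi-h^\varphi$, gives
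\[
\partial_{\la=0}v_Y(\la)=M[x\Phi]=M[\Phi^2]\,,
\]
where we used that $\Phi$ is orthogonal to potential forms. For the same reason,
\[
M[(x+\nabla g)^2]=M[\Phi^2]+M[(\nabla g-h^\varphi)^2]\,.
\]
Gradients of bounded functions are dense among potential forms, so \eqref{diff} gives $D_Y=M[\Phi^2]$. Finally $\bbE[\rho_\la]\to1$ as $\la\downarrow0$, and \eqref{stat} yields $\partial_{\la=0}v_{\bbY}(\la)=\bbE[\pi]D_Y=D_{\bbY}$.\qed

\appendix

\section{The steady state and the velocities}\label{app}

We derive the facts from \cite{FGS1} that were recalled in Section~\ref{sec:model}. Note that Lemma~\ref{green} and inequality \eqref{visits} do not rely on them.

\smallskip
\noindent\emph{Existence.} For $\la=0$, the measure $\pi\,\bbP/\bbE[\pi]$ is reversible because $r_{0,-k}(\tau_k\om)=r_{0,k}(\om)$. For $\la>0$ let $\nu_n[f]=\mathbf E[\frac1n\sum_{j<n}f(\om_j)]$. By \eqref{tail} we have $\sum_kp^\la_{0,k}|k|\le C$, so $\mathbf P(A_n^c)\le C/K$ by Markov's inequality. Then \eqref{visits} gives
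\[
\nu_n(B)\le C/K+(2K+1)\,\bbE[\one_BG]
\]
for all measurable $B$ and all $K>0$. Since $G\in L^1(\bbP)$ by Lemma~\ref{green}, the measures $\nu_n$ have uniformly integrable densities with respect to $\bbP$. By the Dunford--Pettis theorem these densities have a weak limit point in $L^1(\bbP)$. It defines an invariant probability, because $|\nu_n[\bbL_\la g]|\le2\|g\|_\infty/n$ for bounded $g$.

\smallskip
\noindent\emph{Equivalence, ergodicity and uniqueness.} The argument is standard. Suppose that the chain stays in a set $B$ from $\bbP$--almost every starting point in $B$. Since $p^\la_{0,1}>0$, we have $B\subset\tau_1^{-1}B$ up to a null set, so $\bbP(B)\in\{0,1\}$ by (A1). Let $\bbQ\ll\bbP$ be an invariant probability. Taking $B=\{d\bbQ/d\bbP>0\}$ shows that $\bbQ$ is equivalent to $\bbP$. Taking for $B$ any invariant set then shows that $\bbQ$ is ergodic. Distinct ergodic measures are mutually singular, so $\bbQ$ is unique.

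\smallskip
\noindent\emph{Velocities.} By (A3), the step $\xi_j=(\om_j,X_{j+1}-X_j)$ is a function of $(\om_j,\om_{j+1})$. So $(\xi_j)$ is stationary and ergodic when $\om_0$ has law $\bbQ_\la$. Since $\sum_kp^\la_{0,k}|k|\le C$, the ratio $X_n/n$ converges a.s.\ to a finite constant. So does $Y^\la_n/n$, because $x_k/k\to\bbE[Z_0]$ as $|k|\to\infty$.

This is all that Lemma~\ref{count} requires. Hence \eqref{almost} holds for $\la>0$, and $\bbE[\rho_\la]<\infty$ for every $\la\in[0,1)$. By \eqref{sum} and \eqref{master}, $x$ and $1/\pi^\la$ are then $M_\la$--integrable. Formulas \eqref{vel} follow from the ergodic theorem, applied to $Y^\la_n=\sum_{j<n}x(\xi_j)$ and to the jump times $\sum_{j<n}\sigma_j/\pi^\la(\om_j)$ of $(\bbY^\la_t)$. Here the $\sigma_j$ are i.i.d.\ exponential variables of mean one, independent of the chain.

\end{document}
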